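\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\bR{{\mathbf R}}
\def\bS{{\mathbf S}}
\def\cT{{\mathcal T}}
\def\cF{{\mathcal F}}
\def\hD{{\widehat D}}
\def\hT{{\widehat{\mathcal T}}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nevanlinna-Pick problems and interpolating Blaschke products]
{The Nevanlinna-Pick problems solvable by interpolating Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}
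\subjclass{Primary 30E05, 47A57; Secondary 30J10, 30H05.}
\keywords{Nevanlinna-Pick problem, interpolating Blaschke product, Weyl circles, Riesz basis.}

\begin{abstract}
We determine which indeterminate Nevanlinna-Pick problems have an interpolating Blaschke product among their solutions. Nothing is assumed about the nodes or about the minimal norm of a solution. Such a product exists iff there are finitely many solutions whose values and invariant derivatives are nowhere simultaneously small, and then such products are dense in the set of all solutions. For problems with a solution of norm less than one, the criterion becomes an explicit condition on the Weyl circles. An example shows that this condition is not sufficient in general. The general criterion also covers the problem in the class of $\bR_0$-functions, where it decides whether some solution gives rise to an operator with a Riesz basis of eigenvectors.
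\end{abstract}

\maketitle

\section{Introduction}

The theory of a classical interpolation problem has two parts. One first decides whether the solution is unique, and if it is not, one asks how good a solution can be found. We recall what is known about these questions for Nevanlinna-Pick interpolation.

Let $H^\infty$ be the algebra of bounded holomorphic functions in the upper half plane $\dC_+$, and let $\bS$ be its closed unit ball. Given distinct nodes $z_k\in\dC_+$ and numbers $w_k$, one looks for $s\in\bS$ such that
\begin{equation}\label{NP}
s(z_k)=w_k\quad\text{for all }k.
\end{equation}
A variant is posed in the class $\bR_0$ of Cauchy transforms
\begin{equation}\label{R0}
\f(z)=\int_\dR\frac{d\sigma(x)}{x-z}
\end{equation}
of probability measures. The substitution $s=(1+i\f)/(1-i\f)$ turns it into~\eqref{NP} with the additional requirement
\begin{equation}\label{norm}
s(iy)=1-2/y+o(1/y),\quad y\to+\infty.
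\end{equation}
We call~\eqref{NP}, \eqref{norm} the normalized problem. Either problem is indeterminate if it has more than one solution. Problem~\eqref{NP} is scaled if it has a solution of norm less than~1.

For the normalized problem, Derevyagin~\cite{D} answered the first question in operator terms. The data generate a tridiagonal pencil $H-\lambda J$, and the problem is indeterminate exactly when $J^{-1/2}HJ^{-1/2}$ is not self-adjoint, that is, when the Weyl circles do not shrink to a point.

As to the second question, an indeterminate problem with finitely many nodes is solved by a finite Blaschke product. For infinitely many nodes, Nevanlinna~\cite{Nev} proved that an indeterminate problem~\eqref{NP} has inner solutions, and Stray~\cite{St} proved that it is solved by a Blaschke product. The infinite products that behave most like finite ones are the \emph{interpolating} Blaschke products, that is, those $\beta$ for which
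\[
\inf\{\Im a\,|\beta'(a)|:\beta(a)=0\}>0.
\]
Finite products of these are called \emph{Carleson-Newman} products. (Unimodular constant factors and empty products are allowed.) Earl~\cite{E} showed that~\eqref{NP} is solved by an interpolating Blaschke product if the nodes form an interpolating sequence and $\sup|w_k|$ is small enough. Some condition is needed, as the data $w_k=0$ show. This leads to the following question, which was studied by Nicolau~\cite{N94} (see~\cite{N14} for a survey of the subject).

\medskip
\noindent{\bf Problem.} Which indeterminate Nevanlinna-Pick problems are solved by an interpolating Blaschke product?
\medskip

As far as we know, no criterion valid for arbitrary nodes has been available, even for scaled problems. The purpose of this paper is to give one for all indeterminate problems, normalized or not. We prove in Theorem~\ref{main} that an interpolating Blaschke product solves the problem if and only if there are finitely many solutions $s_1,\dots,s_n$ with
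\begin{equation}\label{crit}
\inf_{z\in\dC_+}\sum_{j=1}^n\bigl(|s_j(z)|+\Im z\,|s_j'(z)|\bigr)>0.
\end{equation}
In that case every solution is a locally uniform limit of such products, each of which is itself a solution. For a scaled problem the criterion is explicit. If $f$ is any solution and $\Theta$ is the Blaschke product of the nodes, it reads
\begin{equation}\label{critscaled}
\inf_{z\in\dC_+}\bigl(|f(z)|+|\Theta(z)|+\Im z\,(|f'(z)|+|\Theta'(z)|)\bigr)>0,
\end{equation}
and it can be read off from the Weyl circles. Parallel statements hold for Carleson-Newman products.

The proof has two stages. In the first we find a solution that is an interpolating Blaschke product times an invertible function. Such functions are described in Section~2 and shown to be dense in $H^\infty$ in Section~3, and Section~4 produces them under interpolation constraints. The second stage, in Section~5, is a step-by-step process that trades the invertible factor for new zeros and preserves all the interpolation conditions exactly. Section~6 contains the criterion. Section~7 deals with the Weyl circles, and Section~8 gives the operator meaning of the result.

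\section{Transversal functions}

We write $z=x+iy$ and $\zeta=\xi+i\eta$. The letters $C$ and $c$ denote positive absolute constants, and $\|\cdot\|$ is the supremum norm. Put
\[
b_a(z)=\frac{z-a}{z-\overline a},\qquad \rho(z,a)=|b_a(z)|,\qquad
\Delta(z)=\{\zeta:\rho(z,\zeta)\le 1/2\}.
\]
The Carleson norm of a measure $\tau$ in $\dC_+$ is $\|\tau\|_C=\sup_I|\tau|(I\times(0,|I|])/|I|$, where $I$ runs over the intervals of $\dR$. For a dyadic interval $I$, let $Q_I=\overline I\times(0,2|I|]$ and $W_I=\overline I\times[|I|,2|I|]$, and let $\zeta_I$ be the center of the square $W_I$.

We use the following classical results, the first four of which are in~\cite{G}.
\begin{enumerate}
\item[(F1)] A Blaschke product is interpolating iff its zeros $a$ are $\rho$-separated and $\|\sum\Im a\,\delta_a\|_C<\infty$. Then any data of modulus at most 1 on the zeros are interpolated by a function whose norm is bounded in terms of the separation and the Carleson norm.
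\item[(F2)] $\int|F|\,d|\tau|\le C\|\tau\|_C\|F\|_{H^1}$ for $F\in H^1$. For $f\in H^\infty$, the measure $|f'|^2y\,dx\,dy$ has Carleson norm at most $C\|f\|^2$.
\item[(F3)] If $f,t\in H^\infty$ and $\inf(|f|+|t|)>0$, then $uf+vt=1$ for some $u,v\in H^\infty$.
\item[(F4)] $\dist(\psi,H^\infty)=\sup\{|\int_\dR\psi F\,dx|:\|F\|_{H^1}\le1\}$ for $\psi\in L^\infty(\dR)$.
\item[(F5)] A Blaschke product is a Carleson-Newman product iff $\|\sum\Im a\,\delta_a\|_C<\infty$, the zeros being counted with multiplicity~\cite{MS}.
\end{enumerate}

For a positive measure $\mu$ in $\dC_+$ define
\[
G_\mu(z)=\int\log\frac1{\rho(z,\zeta)}\,d\mu(\zeta),\qquad
p_\mu(z)=\int(1-\rho(z,\zeta)^2)\,d\mu(\zeta)=\int\frac{4y\eta\,d\mu(\zeta)}{|z-\overline\zeta|^2}.
\]
If $\mu$ counts the zeros of a Blaschke product $\beta$, then $G_\mu=-\log|\beta|$, and we write $p_\beta$ for $p_\mu$.

\begin{lemma}\label{pot}
\begin{enumerate}
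\item[i)] $p_\mu\le2G_\mu$, and $p_\mu(z)\le C(r)p_\mu(\zeta)$ if $\rho(z,\zeta)\le r<1$.
\item[ii)] The area mean of $G_\mu$ over $\Delta(z)$, or over a square $W_I$ containing $z$, lies between $cp_\mu(z)$ and $Cp_\mu(z)$.
\item[iii)] The numbers $\sup_{\dC_+}p_\mu$, $\sup_{\supp\mu}p_\mu$, and $\|\eta\,d\mu\|_C$ are comparable, with absolute constants.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to check i) and ii) for a point mass. There i) is elementary, and ii) holds because $\log(1/\rho)$ is locally integrable and comparable to $1-\rho^2$ when $\rho\ge1/2$.

By (F2) with $F(\zeta)=y(\zeta-\overline z)^{-2}$, we have $p_\mu\le C\|\eta\,d\mu\|_C$. Conversely, given a dyadic $I$, take the maximal dyadic $J\subset I$ for which $W_J$ meets $\supp\mu$. These $J$ are disjoint, the boxes $Q_J$ cover $Q_I\cap\supp\mu$, and $\int_{Q_J}\eta\,d\mu\le C|J|p_\mu(z)$ for $z\in W_J$. Summing gives $\|\eta\,d\mu\|_C\le C\sup_{\supp\mu}p_\mu$.
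\end{proof}

\begin{definition}
For $f\in H^\infty$ let
\[
Df(z)=|f(z)|+y|f'(z)|,\qquad \hD f(z)=\max_{\Delta(z)}|f|.
\]
We call $f$ transversal, and write $f\in\cT$, if $\inf Df>0$. We write $f\in\hT$ if $\inf\hD f>0$.
\end{definition}

For fixed $z$, both $D$ and $\hD$ are submultiplicative seminorms, and $Df\le C\hD f\le C\|f\|$. Hence $\cT\subset\hT$, and both sets are open and are preserved by multiplication by invertible elements of $H^\infty$. If $u\in\bS$, then $y|u'|\le1/2$, so that
\begin{equation}\label{divide}
Df\le D(fu)\,D(1/u)\le2|u|^{-2}D(fu)
\end{equation}
wherever $u\ne0$. If $h\in\bS$ has no zeros, Harnack's inequality gives
\begin{equation}\label{harnack}
|h(z)|^3\le|h(\zeta)|\le|h(z)|^{1/3},\quad\zeta\in\Delta(z).
\end{equation}

The next statement is essentially well known.

\begin{proposition}\label{char}
We have $f\in\cT$ iff $f=\beta h$, where $\beta$ is an interpolating Blaschke product and $h$ is invertible in $H^\infty$. The same is true for $\hT$ and Carleson-Newman products.
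\end{proposition}
\begin{proof}
Let $f\in\bS$ and $\hD f\ge\delta$. Write $f=\beta h$, where $\beta$ is a Blaschke product and $h\in\bS$ has no zeros. Then $|h|\ge\delta^3$ by~\eqref{harnack}. Also $\hD\beta\ge\delta$, so $p_\beta$ is bounded by Lemma~\ref{pot}, and $\beta$ is a Carleson-Newman product. If $Df\ge\delta$, then $\Im a\,|\beta'(a)|\ge\delta$ at each zero $a$.

Conversely, if $p_\beta$ is bounded, then $\beta\in\hT$ by Lemma~\ref{pot}~ii). Suppose that the zeros are also separated, and let $a$ be a zero nearest to $z$. The other zeros stay at a fixed distance from $z$, so $u=\beta/b_a$ is bounded below at $z$, uniformly in $z$. Since $Db_a\ge1/2$, inequality~\eqref{divide} gives $\beta\in\cT$.
\end{proof}

\begin{corollary}\label{prod}
\begin{enumerate}
\item[i)] If $\beta$ is an interpolating Blaschke product and $f\in\cT$ is bounded below on the zeros of $\beta$, then $\beta f\in\cT$.
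\item[ii)] The norm closure of $\cT$ is closed under multiplication and contains $\hT$.
\end{enumerate}
\end{corollary}
\begin{proof}
In i), the zeros of $f$ are separated from those of $\beta$, so (F1) applies. For ii), let $\beta h\in\cT$ and $f\in\cT$. Given $\kappa>0$, use (F1) to find $g$ of norm $O(\kappa)$ that equals $2\kappa$ at those zeros of $\beta$ where $|f|<\kappa$ and vanishes at the others. For small $\kappa$ we have $f+g\in\cT$, and $\beta h(f+g)\in\cT$ by i). This proves the first assertion of ii). The second follows from it and Proposition~\ref{char}.
\end{proof}

\section{The density of transversal functions}

In this section we approximate an arbitrary element of $H^\infty$ by transversal functions. The first step is to enclose the set where $p_\mu$ is large by a contour whose Carleson norm does not depend on the level.

\begin{lemma}\label{contour}
Let $\mu$ be a finite positive measure with compact support in $\dC_+$, and let $K\ge1$. There are a finite union $\Omega$ of squares $W_I$ and a finite union $\Gamma$ of segments, with $\partial\Omega\subset\Gamma\subset\Omega$, such that
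\begin{enumerate}
\item[i)] $p_\mu\ge cK$ on $\Omega$, and $p_\mu\le CK$ outside the interior of $\Omega$;
\item[ii)] the part of $\Gamma$ in each component of $\Omega$ is connected;
\item[iii)] arc length on $\Gamma$ has Carleson norm at most $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p_I=p_\mu(\zeta_I)$. We claim that for an absolute constant $A>1$,
\begin{equation}\label{weak}
p_I\le K\quad\Longrightarrow\quad\Bigl|\bigcup\{J\subset I:p_J>AK\}\Bigr|\le|I|/2.
\end{equation}
The part of $\mu$ outside $3I\times(0,4|I|]$ contributes at most $Cp_I$ to $p_J$. Let $\nu$ be the projection onto $\dR$ of the remaining part of $\eta\,d\mu$. Its mass is at most $Cp_I|I|$. Its contribution to $p_J$ is at most $C$ times the Hardy-Littlewood maximal function of $\nu$ at any point of $J$. So~\eqref{weak} follows from the weak type maximal inequality.

Only finitely many $I$ have $p_I>K$. Color the dyadic intervals, going from large to small. An interval $I$ is black if $p_I>AK$, or if $p_I>K$ and its parent is black. Otherwise it is white. Let $\Omega$ be the union of the squares $W_I$ over the black $I$. Then i) follows from Lemma~\ref{pot}~i).

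Let $I$ be black with a white parent. Its maximal white subintervals $J$ form a finite partition of $I$, and the closure in $\dC_+$ of $Q_I\setminus\bigcup Q_J$ is a closed Jordan polygon $\Omega_I$. These polygons have disjoint interiors and their union is $\Omega$. Put $\Gamma=\bigcup\partial\Omega_I$. Two polygons can meet only along their boundaries, which gives ii).

Let $\cF$ be the family of intervals whose color differs from that of the parent. Its white members have $p_I\le K$ and its black members have $p_I>AK$. By~\eqref{weak}, the total length drops by half every two generations of $\cF$. Hence $\sum_{J\in\cF,\,J\subset I}|J|\le C|I|$ for every dyadic $I$. Now $\Gamma\subset\bigcup_{J\in\cF}\partial Q_J$, and for $J\not\subset I$ the set $\partial Q_J$ meets $Q_I$ only in $\partial Q_I$. Thus $\Gamma\cap Q_I$ has length at most $C|I|$.
\end{proof}

For a complex measure $\tau$ with compact support in $\dC_+$, let
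\[
C_\tau(x)=\int\frac{d\tau(\zeta)}{x-\zeta},\quad x\in\dR.
\]
Note that $\overline{C_\tau}\in H^\infty$.

\begin{proposition}\label{sweep}
Let $B$ be a finite Blaschke product with no zeros on the sides of the squares $W_I$, and let $K\ge1$. There are a finite Blaschke product $B_0$ and a compactly supported measure $\tau$ with $\|\tau\|_C\le C$ such that
\[
B=B_0\exp(C_\tau-\overline{C_\tau})\ \text{on }\dR,\qquad
p_{B_0}\le CK\ \text{in }\dC_+,\qquad p_{B_0}\ge cK-C\ \text{on }\supp\tau.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{contour} to the measure $\mu$ that counts the zeros of $B$. In the interior of $\Omega$, replace $G_\mu$ by the harmonic function with the same boundary values. The result is superharmonic and lies between 0 and $G_\mu$, so it is a potential $G_{\mu_1}$. Here $\mu_1=\mu|_{\dC_+\setminus\Omega}+\nu$ with a positive measure $\nu$ on $\partial\Omega$.

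By the minimum principle $G_{\mu_1}\ge cK$ on $\Omega$. Lemma~\ref{pot}~ii) then gives $p_{\mu_1}\ge cK$ on $\Omega$, and also $p_{\mu_1}\le Cp_\mu$ everywhere. Thus $p_{\mu_1}\le CK$ on $\supp\mu_1$, and hence in all of $\dC_+$ by Lemma~\ref{pot}~iii).

Since $G_\mu-G_{\mu_1}$ vanishes outside $\Omega$, we have $\int q\,d\mu=\int q\,d\mu_1$ for every smooth $q$ that is harmonic near $\Omega$. Taking $q$ locally constant near $\Omega$, we see that each component of $\Gamma$ has integer $\nu$-measure.

Traverse such a component by a closed path $\gamma:[0,l]\to\Gamma$ of unit speed that covers each edge twice. Lift $\nu$ to a measure on $(0,l]$ with distribution function $N$, so that $N(0)=0$ and $N(l)$ is an integer. Write $N=\lfloor N\rfloor+\{N\}$. Let $\nu_0$ and $\tau$ be the images under $\gamma$ of $d\lfloor N\rfloor$ and $\{N\}\gamma'\,dr$, summed over the components. Then $\nu_0$ is a finite sum of unit masses, and $|\tau|$ is at most twice the arc length on $\Gamma$. Integration by parts gives, for smooth $q$,
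\begin{equation}\label{parts}
\int q\,d(\nu-\nu_0)=-\sum_\gamma\int_0^l\{N\}(q\circ\gamma)'\,dr.
\end{equation}

Let $B_0$ have the zeros $\mu|_{\dC_+\setminus\Omega}+\nu_0$ and the same value at $\infty$ as $B$. The harmonic function $q(\zeta)=\arg(x-\zeta)$ satisfies $b_\zeta(x)=e^{2iq(\zeta)}$, and for this $q$ the right side of~\eqref{parts} is $\Im C_\tau(x)$. This gives the formula for $B$. The function $q(\zeta)=1-\rho(z,\zeta)^2$ has gradient at most $4y|\zeta-\overline z|^{-2}$, so~\eqref{parts} and (F2) give $|p_{\mu_1}-p_{B_0}|\le C$.
\end{proof}

The error $\tau$ is not small. However, it stays bounded as $K$ grows, so it can be shared among many factors of $B_0$.

\begin{theorem}\label{dense}
The set $\cT$ is dense in $H^\infty$.
\end{theorem}
\begin{proof}
Let $B$, $B_0$, $\tau$ be as in Proposition~\ref{sweep} with $K=LM$, where $L$ and $M$ are large integers. In each strip $2^k\le\eta<2^{k+1}$, order the zeros of $B_0$ by their real parts and deal them cyclically into $M$ groups. This gives a factorization $B_0=\beta_1\cdots\beta_M$. We claim that
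\begin{equation}\label{split}
c\,p_{B_0}/M-C\le p_{\beta_j}\le C\,p_{B_0}/M+C.
\end{equation}
In the $k$th strip, $1-\rho(z,\zeta)^2$ is comparable to
\[
q_k(\xi)=\frac{2^ky}{(x-\xi)^2+(y+2^k)^2}.
\]
The sets $\{q_k>r\}$ are intervals. Therefore the sum of $q_k$ over one group differs from $1/M$ of its sum over all the zeros in the strip by at most $\max q_k$. As $\sum_k\max q_k\le C$, we get~\eqref{split}. Together with Lemma~\ref{pot}, it yields
\begin{equation}\label{factors}
\hD\beta_j\ge e^{-CL}\ \text{in }\dC_+,\qquad|\beta_j|\le Ce^{-cL}\ \text{on }\supp\tau.
\end{equation}

For $F\in H^1$ we have $\int C_\tau F\,dx=2\pi i\int F\,d\tau$. By (F2) and (F4), there is $\psi\in C_\tau+H^\infty$ with $\|\psi\|\le C$. Hence $B=B_0e^\psi h$ on $\dR$, where $h$ is the exponential of an element of $H^\infty$. Comparing moduli on $\dR$, we find that $c\le|h|\le C$ in $\dC_+$.

In the same way, \eqref{factors} gives $\dist(\beta_j\psi,H^\infty)\le Ce^{-cL}$. Choose $g_j\in H^\infty$ with $\|\beta_j\psi-g_j\|\le Ce^{-cL}$, and put $u_j=\beta_j+g_j/M$. Then $\|g_j\|\le C$, and on $\dR$
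\[
u_j=\beta_je^{\psi/M}(1+\theta_j),\qquad|\theta_j|\le C(e^{-cL}M^{-1}+M^{-2}).
\]
Consequently,
\[
\|hu_1\cdots u_M-B\|\le C(e^{-cL}+M^{-1}).
\]
Given $\e>0$, choose first $L$ and then $M$ so large that the right side is at most $\e$, $\|u_j\|\le2$, and $\hD u_j\ge\frac12e^{-CL}$. This choice does not depend on $B$.

Now let $f\in\bS$. By Carath\'eodory's theorem, $f$ is a locally uniform limit of finite Blaschke products, whose zeros may be moved off the sides of the squares. Along a subsequence, the corresponding functions $h,u_1,\dots,u_M$ converge locally uniformly. Their limits belong to $\hT$, and the product of the limits is within $\e$ of $f$. By Corollary~\ref{prod}, this product lies in the closure of $\cT$.
\end{proof}

\begin{remark}
Contours with an absolute Carleson norm go back to Bourgain~\cite{B}. Sweeping zeros onto a contour and discretizing the result is the method of~\cite{GN}, \cite{HN}, and~\cite{NS}, where it was developed in connection with the question of Garnett~\cite{G} and Jones~\cite{J} on uniform approximation of inner functions. In particular, Proposition~\ref{sweep} is close to the construction in~\cite{NS}. The cyclic splitting is Hoffman's~\cite{H}, and Corollary~\ref{prod}~ii) is an easy analog of a theorem of Marshall and Stray~\cite{MaS}. The step added here is the absorption of $\psi/M$ by each factor.
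\end{remark}

\section{Transversal functions in a linear family}

A perturbation of a solution must vanish at the nodes, and it must be small where the solution has modulus close to 1. Both requirements amount to divisibility by a given function $t$. We therefore need the following relative form of Theorem~\ref{dense}.

\begin{proposition}\label{bertini}
Let $f,t\in\bS$ and $0<\e\le1$.
\begin{enumerate}
\item[i)] If $\inf(Df+Dt)>0$, then $f+tg\in\cT$ for some $g\in H^\infty$ with $\|g\|\le\e$.
\item[ii)] If $\inf(\hD f+\hD t)>0$, then $f+tg\in\hT$ for some $g\in H^\infty$ with $\|g\|\le\e$.
\end{enumerate}
\end{proposition}
\begin{proof}
First let $f,t$ be any elements of $H^\infty$ with $\inf(|f|+|t|)>0$, and write $uf+vt=1$. By Theorem~\ref{dense}, there is an arbitrarily small $d$ with $f+d\in\cT$. Then
\begin{equation}\label{corona}
f+t\,\frac{vd}{1+ud}=\frac{f+d}{1+ud}\in\cT.
\end{equation}
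We reduce both statements to this case.

i) Let $Df+Dt\ge\delta$, and put $X=\{|f|+|t|\le r\}$, where $r\le\delta/2$ will be small. On $X$ we have $y(|f'|+|t'|)\ge\delta/2$. For $\zeta\in X$ and $\rho=\rho(z,\zeta)\le1/2$, Taylor's formula gives
\[
|f(z)|+|t(z)|\ge c\delta\rho-C\rho^2-r.
\]
So there is $r_0=c\delta$ such that two points of $X$ at distance less than $r_0$ are in fact at distance at most $Cr/\delta$. Let $Z$ be a maximal $r_0$-separated subset of $X$. On disjoint discs of radius $c\delta$ about its points we have $y(|f'|+|t'|)\ge\delta/4$. By (F2) and (F1), $Z$ is an interpolating sequence with constants that do not depend on $r$.

Hence there is $\kappa\in(0,1]$, independent of $r$, such that any data on $Z$ with values in $\{0,\kappa\}$ are interpolated by some $g_1$ with $\|g_1\|\le\e/2$. At each $\zeta\in Z$, one of these two values gives
\[
\eta\,|f'(\zeta)+g_1(\zeta)t'(\zeta)|\ge\kappa\delta/8.
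\]
Choose $g_1$ accordingly and put $f_1=f+tg_1$. Then $|f_1(\zeta)|\le r$ and $\eta|f_1'(\zeta)|\ge\kappa\delta/8-r$ on $Z$.

If $r$ is small enough in terms of $\delta$ and $\kappa$, the discs $\{\rho(\cdot,\zeta)<\sqrt r\}$, $\zeta\in Z$, cover $X$, and $y|f_1'|\ge\kappa\delta/16$ on them. By Rouch\'e's theorem, each contains exactly one zero of $f_1$. These zeros define an interpolating Blaschke product $\beta$. Put $f_2=f_1/\beta$. On the discs $|\beta|\le2\sqrt r$, and therefore
\[
\kappa\delta/16\le y|(\beta f_2)'|\le|f_2|+C\sqrt r.
\]
So for small $r$, $f_2$ is bounded below on $X$ and on the zeros of $\beta$. Outside $X$,
\begin{equation}\label{outside}
|f_2|+|t|\ge|f_1|+|t|\ge(|f|+|t|)/2
\end{equation}
is bounded below as well. By~\eqref{corona}, there is an arbitrarily small $g_2$ with $f_2+tg_2\in\cT$. Corollary~\ref{prod}~i) now shows that
\[
f+t(g_1+\beta g_2)=\beta(f_2+tg_2)\in\cT.
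\]

ii) Let $\hD f+\hD t\ge2\delta$ and $X=\{|f|+|t|\le\delta/2\}$, and let $Z$ be a maximal $0.99$-separated subset of $X$. For $\zeta\in Z$, choose $\zeta'\in\Delta(\zeta)$ at which $|f|+|t|\ge\delta$. The pair $(f,t)$ changes by at least $\delta/2$ between $\zeta$ and $\zeta'$. So the integral of $(|f'|^2+|t'|^2)y$ over the disc $\{\rho(\cdot,\zeta)<3/4\}$ is at least $c\delta^2\eta$. These discs are disjoint, and thus the points $\zeta'$ form an interpolating sequence.

As in i), we find $g_1$ with $\|g_1\|\le\e/2$ such that $f_1=f+tg_1$ is bounded below on the points $\zeta'$. Let $\beta$ be the Blaschke product of all the zeros of $f_1$ in $\bigcup_{z\in X}\Delta(z)$, and put $f_2=f_1/\beta$. Both $\beta$ and $f_2$ are bounded below on the points $\zeta'$. Each zero of $\beta$ lies at a bounded hyperbolic distance from one of these points, so $\beta$ is a Carleson-Newman product by Lemma~\ref{pot}~i) and~iii).

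For $z\in X$, the function $f_2$ has no zeros in $\Delta(z)$ and is bounded below at a point within a bounded hyperbolic distance of $z$. By normal families and Hurwitz's theorem, $\inf_X|f_2|>0$. Using~\eqref{outside} and~\eqref{corona}, we conclude as before that $\beta(f_2+tg_2)\in\hT$.
\end{proof}

\begin{remark}
If $\inf(|f|+|t|)>0$ and $g$ is allowed to be large, then $f+tg$ can even be made invertible, by Treil's theorem~\cite{T}. For us it is essential that $g$ be small.
\end{remark}

\section{The step-by-step process}

Let the nodes form a Blaschke sequence with product $\Theta$, and put $dm=dx/(1+x^2)$. We call $s\in\bS$ \emph{admissible} if $s=\beta h$, where $\beta$ is a Blaschke product, $h$ is invertible in $H^\infty$, and the boundary function $v=-\log|s|$ satisfies $\log v\in L^1(m)$. Our aim is to convert the mass $v\,dx$ into zeros without changing the values at the nodes. The nodes may accumulate at every real point and $v$ need not be bounded below, so every error has to be estimated pointwise by a small multiple of $v$.

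We begin with a multiplier that has one prescribed zero and equals 1 wherever a given function $T$ vanishes.

\begin{lemma}\label{onezero}
Let $a=x_0+iy_0$, $0<y_0\le\ell$, and $0<\kappa\le1/4$. Let $T\in H^\infty$ satisfy $|T-1|\le2\kappa$ on the segment $(x_0,a]$, and put $q(x)=\ell^2/(\ell^2+(x-x_0)^2)$. There is a function $A$, holomorphic in $\dC_+\setminus(x_0,a]$, such that
\begin{enumerate}
\item[i)] $e^{TA}=b_ae^H$ with $H\in H^\infty$;
\item[ii)] $|A|\le Cq$ and $|\Re A-2y_0q/\ell|\le C\kappa q$ on $\dR\setminus\{x_0\}$;
\item[iii)] $|A(z)|\le C\ell^2|z-x_0|^{-2}$ if $|z-x_0|\ge2\ell$, and $|A(z)|\le C|z-x_0|/|x-x_0|$ for all $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $x_0=0$. Integrating along the imaginary axis, define
\[
L(z)=\int_{-a}^a\frac{d\zeta}{\zeta-z}=\log b_a(z),\qquad
R(z)=\int_0^a\Bigl(\frac1{T(\zeta)}-1\Bigr)\frac{4z\zeta}{(z+\zeta)^2}\,\frac{d\zeta}{\zeta-z},
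\]
and
\[
A(z)=L(z)+\frac{2a}{z+i\ell}+R(z).
\]
For $|z|\ge2\ell$ we have $|L(z)+2a/z|+|R(z)|\le C\ell^2|z|^{-2}$, which gives the first bound in iii). On the positive imaginary axis,
\[
|z+\zeta|\ge\max(|z|,|\zeta|),\qquad|z-\zeta|\ge\frac{|x|}{|z|}\max(|z|,|\zeta|).
\]
These inequalities and $|\Im L|\le\pi$ give $|L(z)|+|R(z)|\le C|z|/|x|$, which is the second bound.

On the real line $\Re L=0$ and $\Re(2a/(x+i\ell))=2y_0q/\ell$. Moreover,
\[
|R(x)|\le4\kappa\int_0^{y_0}\frac{4|x|\eta\,d\eta}{(x^2+\eta^2)^{3/2}}
=16\kappa\Bigl(1-\frac{|x|}{(x^2+y_0^2)^{1/2}}\Bigr)\le C\kappa q(x).
\]
Together with iii), this proves ii).

Finally, put $H=TA-L$. The integrals over $(0,a]$ that occur in $H$ combine into
\[
\int_0^a\Bigl[T(z)-1+T(z)\Bigl(\frac1{T(\zeta)}-1\Bigr)\frac{4z\zeta}{(z+\zeta)^2}\Bigr]\frac{d\zeta}{\zeta-z}.
\]
The bracket vanishes at $z=\zeta$, so $H$ is holomorphic in $\dC_+$. Also $|H(z)|\le C\|T\|\,|z|/|x|$. Hence $H$ is bounded for $y\le|x|$. For $|x|<y$, we obtain a uniform bound by averaging the subharmonic function $|H|^{1/2}$ over the disc of radius $y/2$ about $z$.
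\end{proof}

The next proposition describes one step of the process.

\begin{proposition}\label{step}
Let $s=\beta h$ be admissible, let $v\le V$ with $V\ge20$, and let $0<\e\le1/(30V)$. For every sufficiently small $\ell>0$ there are finitely many points $a_j=x_j+iy_j$ with $0<y_j\le\ell$, and an admissible function $\widetilde s$ with Blaschke factor $\beta\prod b_{a_j}$ and $\widetilde v=-\log|\widetilde s|$, such that the following hold.
\begin{enumerate}
\item[i)] $\widetilde s=s$ at the nodes. For $y\ge\e$ we have $\widetilde s=se^\Phi$ with $|\Phi(z)|\le\e|z+i|^{-2}$.
\item[ii)] $v/2\le\widetilde v\le(1+\e)v$, and $\int\widetilde v\,dm\le\bigl(1-\frac1{15V}\bigr)\int v\,dm$.
\item[iii)] The intervals $I_j=(x_j-\ell,x_j+\ell)$ are disjoint, $|\beta(a_j)|\ge1/2$, and
\[
y_j\le4\int_{I_j}\bigl((1+\e)v-\widetilde v\bigr)\,dx.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $t$ be the product of $\Theta$ and the outer function with modulus $v$. Boundary values are taken as vertical limits, and we use the representative $v=|t|$. Choose a compact set $F_0$ and a number $\alpha\in(0,1]$ such that $v\ge\alpha$ on $F_0$ and $\int_{F_0}v\,dm>\frac12\int v\,dm$. Put $\kappa=c_1\e\alpha$, where the small absolute constant $c_1$ will be fixed below.

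By Lusin's theorem, $t$ is continuous on the complement of an open set $E\subset\dR$ of arbitrarily small length. Choose $\lambda>0$ with $(1+\lambda)^{-\kappa/2}\le\kappa$. Let $g\in H^2$ have real part $\lambda\mathbf 1_E$ on $\dR$, and put $\chi=(1+g)^{-\kappa/2}$. Then
\[
|\chi|\le1,\qquad|\arg\chi|\le\kappa,\qquad|\chi-1|\le|g|,\qquad|\chi|\le\kappa\ \text{a.e. on }E.
\]
Since $\|g\|_{L^2}^2=2\lambda^2|E|$, we can take $E$ so small that the set
\[
F_1=\{x\in F_0\setminus E:|\chi(x)-1|\le\kappa\}
\]
still carries more than half of $\int v\,dm$.

By Egorov's theorem, there is a compact $F\subset F_1$ that carries at least half of $\int v\,dm$ and on which the three limits
\[
(t\chi)(x+ir)\to(t\chi)(x),\qquad|\beta(x+ir)|\to1,\qquad\frac{|F_1\cap(x-r,x+r)|}{2r}\to1
\]
hold uniformly as $r\to0$. Let $\{x_j\}$ be a maximal subset of $F$ with mutual distances at least $2\ell$, and define
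\[
y_j=\frac{v(x_j)\ell}V,\qquad T_j=\frac{t\chi}{t(x_j)}.
\]
For all small $\ell$ we have $|T_j-1|\le2\kappa$ on $(x_j,a_j]$, $|\beta(a_j)|\ge1/2$, $|F_1\cap I_j|\ge\ell$, and
\begin{equation}\label{lusin}
|t(x)/t(x_j)-1|\le\kappa\quad\text{if }x\notin E\text{ and }|x-x_j|\le\ell/\kappa.
\end{equation}

Let $A_j$ and $q_j$ be given by Lemma~\ref{onezero} for $a_j$ and $T_j$. Put
\[
\Phi=\sum_jT_jA_j,\qquad\widetilde s=se^\Phi.
\]
By the lemma, $\widetilde s$ is $\beta\prod b_{a_j}$ times an invertible function, and $\widetilde v=v-\Re\Phi$. All the $T_j$ vanish at the nodes. So no node lies on a segment $(x_j,a_j]$, and $\Phi=0$ at the nodes. There are $O(1/\ell)$ points $x_j$, they lie in a fixed compact set, and $\|T_j\|\le V/\alpha$. By Lemma~\ref{onezero}~iii), $|z+i|^2|\Phi(z)|=O(\ell)$ uniformly for $y\ge\e$. This proves i).

Put $S=\sum q_j$, so that $S\le3$. We claim that
\begin{equation}\label{key}
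\Bigl|\Re\Phi-\frac2V\,vS\Re\chi\Bigr|\le\frac{C\kappa}\alpha\,v\quad\text{a.e. on }\dR.
\end{equation}
We compare $\Re(T_jA_j)$ with $2V^{-1}vq_j\Re\chi$ term by term. Both are at most $C|\chi|vq_j/\alpha$ in modulus. This settles the case $x\in E$, where $|\chi|\le\kappa$. It also settles the terms with $|x-x_j|>\ell/\kappa$, because the sum of the corresponding $q_j(x)$ is at most $C\kappa$.

For the remaining terms, \eqref{lusin} gives $|T_j-\Re\chi|\le2\kappa$, $|v(x)-v(x_j)|\le\kappa V$, and $v(x)\ge\alpha/2$. Hence, by Lemma~\ref{onezero}~ii),
\[
\Bigl|\Re(T_jA_j)-\frac2V\,vq_j\Re\chi\Bigr|\le C\kappa q_j\le\frac{C\kappa}\alpha\,vq_j.
\]
This proves~\eqref{key}. We fix $c_1$ so that its right side is at most $\e v$.

Since $0\le\Re\chi\le1$, we get $-\e v\le\Re\Phi\le(6/V+\e)v\le v/2$. This is the first part of ii), and it shows that $\widetilde s$ is admissible. On $F_1$ we have $\Re\chi\ge1/2$, so
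\begin{equation}\label{gain}
(1+\e)v-\widetilde v\ge vS/V\quad\text{a.e. on }F_1.
\end{equation}
By the maximality of $\{x_j\}$, $S\ge1/5$ on $F$. Therefore
\[
\int\widetilde v\,dm\le\Bigl(1+\e-\frac1{10V}\Bigr)\int v\,dm,
\]
which completes ii). On $F_1\cap I_j$ we have $S\ge1/2$ and $v\ge v(x_j)/2$. Integrating~\eqref{gain} over this set gives iii).
\end{proof}

\begin{theorem}\label{inner}
Let $s_0\in\cT$ be admissible. Then $s_0$ is a locally uniform limit of interpolating Blaschke products $b$ such that $b=s_0$ at the nodes and $b(iy)=s_0(iy)+O(y^{-2})$ as $y\to\infty$. The same is true for $\hT$ and Carleson-Newman products.
\end{theorem}
\begin{proof}
Let $v_0=-\log|s_0|$, $V=\max(20,2\|v_0\|)$, and $\e_n=2^{-n}\e$ with $0<\e\le1/(30V)$. Construct $s_{n+1}$ from $s_n$ by Proposition~\ref{step}, with parameters $\e_n$ and $\ell_n$. This is possible because
\[
v_n\le v_0\prod_k(1+\e_k)\le V.
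\]
We take $\ell_{n+1}$ smaller than the imaginary parts of all the zeros added at step $n$.

By Proposition~\ref{step}~i), $s_n$ converges locally uniformly to a function $b$. It agrees with $s_0$ at the nodes and satisfies $|b(z)-s_0(z)|\le C\e|z+i|^{-2}$ for $y\ge\e$. By ii), $\int v_n\,dm\to0$. So the moduli of the invertible factors tend to 1 at each point of $\dC_+$. Thus $b$ is the Blaschke product whose zeros are those of $s_0$ together with all the added points.

By iii), each added point is at $\rho$-distance at least $1/2$ from all the earlier zeros and from the other points of the same step. It remains to estimate the sum of $\Im a$ over the added points in a box $I\times(0,|I|]$. The steps with $\ell_n\le|I|$ are those with $n\ge n_0$ for some $n_0$. By iii), they contribute at most
\[
4\sum_{n\ge n_0}\int_{3I}(v_n-v_{n+1}+\e_nv_n)\,dx\le24V|I|.
\]
Step $n_0-1$ adds at most one point over $I$, and the points added before it lie above the box. So the sum is at most $(24V+1)|I|$. The theorem now follows from Proposition~\ref{char}, (F1), and (F5).
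\end{proof}

\begin{remark}
Building an inner function by corrections on finer and finer scales is in the spirit of Aleksandrov~\cite{A}. Rows of zeros near the boundary were used by Jones~\cite{J} to construct interpolating Blaschke products, and analytic cutoff functions like $\chi$ are a standard tool. What makes the interpolation exact here is Lemma~\ref{onezero}.
\end{remark}

\section{The solvability criterion}

In this section a solution means either a solution of~\eqref{NP} or a solution of the normalized problem, the choice being fixed throughout. If the problem is indeterminate, then the nodes are zeros of the difference of two solutions, so they form a Blaschke sequence. For $f\in\bS$ with $\log(1-|f|^2)\in L^1(m)$, let $a_f$ be the outer function with $|a_f|^2=1-|f|^2$ on $\dR$, and put
\[
t_f=\Theta a_f^2.
\]
Combining Proposition~\ref{bertini} with Theorem~\ref{inner}, we arrive at the main result.

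\begin{theorem}\label{main}
For an indeterminate Nevanlinna-Pick problem, the following are equivalent.
\begin{enumerate}
\item[i)] Some solution is an interpolating Blaschke product.
\item[ii)] There are finitely many solutions $s_1,\dots,s_n$ with $\inf\sum_jDs_j>0$.
\item[iii)] There is a solution $f$ with $\log(1-|f|^2)\in L^1(m)$ and $\inf(Df+Dt_f)>0$.
\item[iv)] The solutions that are interpolating Blaschke products are dense in the set of all solutions in the topology of locally uniform convergence.
\end{enumerate}
The same equivalences hold with $\hD$ in place of $D$ and Carleson-Newman products in place of interpolating ones.
\end{theorem}
\begin{proof}
Clearly iv) implies i), and i) implies ii) by Proposition~\ref{char}.

Assume ii), say $\sum Ds_j\ge2n\delta$. After adding a solution to the list if necessary, we may suppose that the $s_j$ are not all equal. Let $f=\sum\lambda_js_j$ be any convex combination with positive weights. It is a solution, and we claim that it satisfies iii). On $\dR$,
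\[
1-|f|^2\ge\sum_j\lambda_j|s_j|^2-|f|^2=\sum_j\lambda_j|s_j-f|^2.
\]
So $\log(1-|f|^2)\in L^1(m)$. Since $s_j-f$ vanishes at the nodes, we also get
\[
s_j-f=\Theta a_fh_j,\qquad h_j\in H^\infty.
\]
At a given point $z$, either $Df\ge\delta$, or $D(s_j-f)\ge\delta$ for some $j$. In the second case, submultiplicativity shows that $D\Theta(z)$ and $Da_f(z)$ are bounded below by a positive constant independent of $z$. Then so is $|a_f(z)|$ by~\eqref{harnack}, and hence so is $Dt_f(z)$ by~\eqref{divide}. This proves the claim.

Now let $f$ be any solution as in iii). By Proposition~\ref{bertini}, there is an arbitrarily small $g$ with $s_0=f+t_fg\in\cT$. If $\|g\|\le1/4$, then $1-|s_0|\ge(1-|f|)/2$ on $\dR$. By Proposition~\ref{char}, $s_0$ is admissible, and it satisfies~\eqref{NP}.

In the normalized case, the Poisson integral of $1-|f|^2$ at $iy$ is at most $1-|f(iy)|^2=O(1/y)$. Hence $1-|f|^2\in L^1(\dR)$, so that $t_f\in H^1$ and $t_f(iy)=o(1/y)$. Thus $s_0$ satisfies~\eqref{norm} as well.

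Theorem~\ref{inner} now shows that $f$ is a locally uniform limit of solutions that are interpolating Blaschke products. In particular, iii) implies i). Finally, ii) implies iv), because any solution can be added to the list and given a weight close to 1.

For $\hD$ the proof is the same, with~\eqref{harnack} used in place of~\eqref{divide}.
\end{proof}

\begin{corollary}
Let $f\in\bS$ be transversal, with $\log(1-|f|^2)\in L^1(m)$. Then on every Blaschke sequence $f$ coincides with an interpolating Blaschke product.
\end{corollary}
\begin{proof}
The problem is indeterminate, since $f+t_f/4$ is another solution.
\end{proof}

For example, if $0<|w|<1$, then every Blaschke sequence is contained in $b^{-1}(w)$ for some interpolating Blaschke product $b$.

\begin{remark}
Theorem~\ref{main} remains true if~\eqref{NP} is replaced by $s\in f+\Theta H^\infty$ with an arbitrary inner function $\Theta$. In particular, multiple nodes are allowed. Only the divisibility of $e^{T_jA_j}-1$ by $\Theta$ in Proposition~\ref{step} needs an argument. When choosing $F$, require also that $|\Theta|\to1$ uniformly in the cones $|x-x_0|\le y$, $x_0\in F$. For small $\ell$ we then have $|\Theta|\ge1/2$ on $\{|x-x_j|\le y\le2\ell\}$. Outside this set $A_j$ is bounded by Lemma~\ref{onezero}~iii). So $(e^{T_jA_j}-1)/\Theta$ is bounded in $\dC_+$.
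\end{remark}

\begin{remark}
Conditions of type ii) are familiar from the study of the ideals of $H^\infty$ that contain Carleson-Newman products~\cite{To}. In that setting neither the norm nor the values at the nodes are prescribed.
\end{remark}

\section{The Weyl circles}

The values of the solutions of~\eqref{NP} at a point $z$ fill a closed disc, possibly of radius zero, whose boundary is the limit of the Weyl circles at $z$ (see~\cite[Section~IV.6]{G}). Let
\[
\varrho(z)=\sup\{|s(z)|:s\text{ is a solution}\}
\]
be the largest distance from a point of this disc to the origin. For scaled problems this function decides the question.

\begin{theorem}\label{weyl}
Let problem~\eqref{NP} be scaled, and let $f$ be any of its solutions. Then the following are equivalent.
\begin{enumerate}
\item[i)] Some solution is an interpolating Blaschke product.
\item[ii)] Condition~\eqref{critscaled} holds, that is, $\inf(Df+D\Theta)>0$.
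\item[iii)] There is $\delta>0$ such that $\sup\{\varrho(\zeta):\rho(z,\zeta)\le r\}\ge\delta r$ for all $z\in\dC_+$ and $0<r\le1/2$.
\end{enumerate}
Moreover, some solution is a Carleson-Newman product iff $\inf_z\sup_{\Delta(z)}\varrho>0$.
\end{theorem}
\begin{proof}
If $f_0$ is a solution of norm less than 1, then $f_1=f_0+(1-\|f_0\|)\Theta$ is another solution. Any two solutions differ by $\Theta g$ with $\|g\|\le2$. Hence the three functions
\[
Df_0+Df_1,\qquad Df+D\Theta,\qquad\sup_sDs
\]
are comparable, the supremum being taken over all solutions. By Theorem~\ref{main}, both i) and ii) are equivalent to $\inf_z\sup_sDs(z)>0$. For $s\in\bS$, the Cauchy and Taylor formulas give
\[
c\,r\,Ds(z)\le\max_{\rho(z,\zeta)\le r}|s(\zeta)|\le C(Ds(z)+r^2).
\]
The left inequality shows that i) implies iii). The right one, with a small fixed $r$, gives the converse. The last assertion is obtained in the same way, since $\sup_s\hD s(z)=\sup_{\Delta(z)}\varrho$.
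\end{proof}

\begin{remark}
If the nodes form an interpolating sequence, then ii) holds automatically. So the smallness assumption in Earl's theorem can be replaced by the existence of a solution of norm less than~1. Special cases such as this one, with restrictions on the nodes or on the size of the data, should be compared with~\cite{N94}, and we claim no priority for them.
\end{remark}

It is natural to ask whether the pointwise condition iii) suffices for every indeterminate problem. It does not, so the finite family in Theorem~\ref{main} cannot be replaced by the family of all solutions.

\begin{proposition}\label{example}
There is an indeterminate problem~\eqref{NP} with $\inf\varrho>0$ that is not solved by any Carleson-Newman product.
\end{proposition}
\begin{proof}
Let $\ell_n=c_04^{-n}$ with $c_0$ small, and let $X_n=2\ell_n^{-2}$. Then $|X_n-X_k|\ge\ell_n^{-2}$ for $k\ne n$. For $1\le j\le n$ put
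\[
x_{nj}=X_n+j/n,\qquad\zeta_{nj}=x_{nj}+i\ell_n/\sqrt n.
\]
The product of the factors $b_a$ over $k$ equidistant points of $[-1,1]+i\log2/(\pi k)$ converges locally uniformly, as $k\to\infty$, to
\[
\psi(z)=\exp\Bigl(-\frac{\log2}{\pi i}\int_{-1}^1\frac{dx}{x-z}\Bigr).
\]
Note that $\psi(z)\to1/2$ as $z\to0$. Let $\psi_n$ be such a product with $|\psi_n-\psi|\le1/n$ on $\Delta(i/\sqrt n)$, and put
\[
\Psi(z)=\prod_{n,j}\psi_n\bigl((z-x_{nj})/\ell_n\bigr).
\]
Since $|\log\psi_n(z)|\le C/|z|$ for $|z|\ge3$, the Blaschke product $\Psi$ has two properties. First, $\Psi\to1/2$ uniformly on $\bigcup_j\Delta(\zeta_{nj})$ as $n\to\infty$. Second, $|\Psi(z)|\ge7/8$ unless $|z-x_{nj}|\le C\ell_n$ for some $n$ and $j$.

Next, let $W_0(z)=\sum_n\ell_n(1-i(z-X_n))^{-1/2}$. Then $|W_0|\le1/15$, and for all $n$
\[
|W_0(X_n+i)|\le2\ell_n,\qquad\Re W_0(x)\ge\frac{c\,\ell_n}{1+|x-X_n|},\quad x\in\dR.
\]
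Consider the functions
\[
s=\frac{1+2\Psi\omega}{2+\Psi\omega},\qquad\omega=\frac{W-1}{W+1},
\]
where $W$ is holomorphic, $\Re W\ge0$, and $W=W_0$ at the points $X_n+i$. They are exactly the solutions of a problem~\eqref{NP} whose nodes are the zeros of $\Psi$ and the points $X_n+i$.

Let us bound $\varrho(z)$ from below. If $|\Psi(z)|\le1/4$ or $|\Psi(z)|\ge7/8$, then $W=W_0$ gives $|s(z)|\ge1/6$, because $|\omega|\ge7/8$. Otherwise $|z-x_{nj}|\le C\ell_n$ for some $n$ and $j$. Let $B$ be the Blaschke product of the points $X_k+i$, and put
\[
h(\zeta)=\frac{B(\zeta)}{B(x_{nj})}\cdot\frac{i\ell_n}{\zeta-x_{nj}+i\ell_n}.
\]
Since $|B'|\le C$ in the closed half plane, we have $|h(z)|\ge c$ and $\Re h(x)\ge-C\ell_n/(1+|x-X_n|)$ on $\dR$. So $W=W_0+c_2h$ is allowed for a small absolute constant $c_2$. The solutions given by $W$ and $W_0$ differ at $z$ by a fixed amount. Thus the problem is indeterminate and $\inf\varrho>0$.

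Now take any allowed $W$. In the Herglotz representation of $W(X_n+\cdot)$, the imaginary constant and the mass of the measure $\nu_n$ on $\dR\cup\{\infty\}$ are at most $2\ell_n$ in modulus. Hence
\[
|W(\zeta_{nj})|\le C\ell_n+C\int\frac{d\nu_n(x)}{|x+X_n-\zeta_{nj}|}.
\]
For each $x$, the denominator is at least $1/(2n)$ for all $j$ but one, and it is always at least $\ell_n/\sqrt n$. So the mean of $|W(\zeta_{nj})|$ over $j$ is at most $C(n\ell_n+n^{-1/2})$. We can therefore choose $j=j(n)$ so that $\omega(\zeta_{nj})\to-1$. By the Schwarz-Pick lemma, $\omega\to-1$ uniformly on $\Delta(\zeta_{nj})$. Then $\hD s(\zeta_{nj})\to0$, and $s\notin\hT$.
\end{proof}

\section{The associated non-self-adjoint operators}

We conclude by returning to the class $\bR_0$. With a function~\eqref{R0} we associate the rank one perturbation of multiplication by the independent variable in $L^2(\sigma)$,
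\[
(A_\sigma g)(x)=xg(x)-i\int g\,d\sigma.
\]
Its eigenvectors are the multiples of $(x-\overline\lambda)^{-1}$, where $\lambda\in\dC_+$ and $\f(\lambda)=i$. These $\lambda$ are the zeros of $s=(1+i\f)/(1-i\f)$. The following statement complements the determinacy theorem of~\cite{D}.

\begin{theorem}
Let a Nevanlinna-Pick problem in $\bR_0$ be indeterminate. It has a solution for which $A_\sigma$ has a Riesz basis of eigenvectors iff finitely many solutions of the corresponding normalized problem satisfy~\eqref{crit}. In that case, such solutions are dense in the set of all solutions.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, it suffices to show that $A_\sigma$ has such a basis iff $s$ is an interpolating Blaschke product. This is classical (see~\cite{Nik}), and we recall the argument. The vectors $e_z=(1+i\overline{\f(z)})^{-1}(x-\overline z)^{-1}$, $z\in\dC_+$, satisfy
\[
(e_z,e_\zeta)=\frac i2\,\frac{1-s(\zeta)\overline{s(z)}}{\zeta-\overline z}.
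\]
If $z$ or $\zeta$ is a zero of $s$, this is, up to a constant factor, the inner product of the reproducing kernels of $H^2$. By the theorem of Shapiro and Shields~\cite{SS}, the normalized eigenvectors form a Riesz basis of their closed span iff the distinct zeros of $s$ define an interpolating Blaschke product $b$.

In that case, the projection of $e_z$ onto the span has squared norm $(1-|b(z)|^2)/(4y)$, while $(e_z,e_z)=(1-|s(z)|^2)/(4y)$. So the span contains all the $e_z$ iff $|s|=|b|$. If this holds, then $s$ is inner and $\sigma$ is singular, and the $e_z$ span $L^2(\sigma)$ by the theorem of F.~and M.~Riesz.
\end{proof}

\end{document}
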